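# Nodal set comparison for the Allen–Cahn equation under one-sided hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\not\equiv0$ and $v$ be entire solutions of the Allen–Cahn equation in $\mathbb R^n$ with $\{u>0\}\subset\{v>0\}$. We prove that $u\le v$, in every dimension, if the nodal set of just one of them lies within distance $o(|x|)$ of a closed cone of measure zero. The same holds if one of them has energy $O(R^\sigma)$ in $B_R$ with $\sigma<n-\frac12$, or has Morse index $O(R^4)$ in $B_R$. We show that a failure of the ordering produces Helmholtz quasimodes supported where both solutions are small, and we exclude these by a Fourier restriction estimate.

## 1. Introduction

Let $n\ge2$. A *solution* is a function $w\in C^2(\mathbb R^n)$ with
$$\Delta w+w-w^3=0 .$$
It is classical that solutions are real analytic and satisfy $|w|\le1$. We ask when
$$u\not\equiv0,\qquad \{u>0\}\subset\{v>0\} \tag{1.1}$$
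forces two solutions to satisfy $u\le v$.

### Previous results

Cabré [C] proved that the saddle-shaped solution vanishing on the Simons cone is unique. Lee and Lee [LL, Theorem 1.1] proved that (1.1) implies $u\le v$ under the following hypothesis. Outside a compact set, *both* nodal sets are normal graphs over the same regular minimizing hypercone, with heights and slopes tending to zero. This is the best result I know for $n\ge5$.

The question is related to uniqueness for the Dirichlet problem in a nodal domain. Berestycki and Graham [BG] proved uniqueness of positive bounded solutions in uniformly smooth domains under a spectral condition.

Rossi and Tough [RT, §1.1] recently treated $\Delta w+c(x)w-w^3=0$ in arbitrary domains. If $n\le4$, or more generally if the domain has volume growth $O(R^4)$, they show that a positive bounded solution is unique, and exists exactly when the generalized principal eigenvalue is negative. Comparison for $n\le 4$ follows from this by a standard subsolution argument, so I regard that case as known. They also show that uniqueness fails for this class of equations in every dimension $n\ge5$.

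### New results

Write
$$W(s)=\tfrac14(1-s^2)^2,\qquad e_w=\tfrac12|\nabla w|^2+W(w),\qquad E_w(\Omega)=\int_\Omega e_w .$$
The Morse index of $w$ in $B_R$ is the index of the form $\int|\nabla\xi|^2-(1-3w^2)\xi^2$ on $H^1_0(B_R)$.

**Theorem 1.** *Let $u,v$ be solutions in $\mathbb R^n$ satisfying (1.1). Suppose that at least one of them, call it $w$, satisfies at least one of the following conditions.*

* **(A)** *There is a closed cone $\mathcal C$, with vertex $0$ and Lebesgue measure zero, such that $\operatorname{dist}(x,\mathcal C)=o(|x|)$ as $|x|\to\infty$ in $\{w=0\}$.*
* **(B)** *$\liminf_{R\to\infty}R^{-\sigma}E_w(B_R)<\infty$ for some $\sigma<n-\frac12$.*
* **(C)** *For some $\delta>0$, the set $\{x\in B_R:\sup_{B_1(x)}|w|\le\delta\}$ has volume $O(R^4)$.*
* **(D)** *The Morse index of $w$ in $B_R$ is $O(R^4)$.*

*Then either $u\equiv v$, or $u<v$ everywhere.*

Case (A) contains the theorem of [LL] and weakens each of its hypotheses:

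* The cone need not be minimizing, minimal, smooth, or even rectifiable.
* The nodal set need not be a graph, and it may have unboundedly many sheets.
* Its distance to the cone may be $o(|x|)$ instead of $o(1)$.
* Nothing is assumed about the second solution.

Conditions (B)–(D) involve no cone. Condition (D) covers all stable, monotone and finite-index solutions in every dimension. Condition (C) covers every solution that has no sequence of translates converging locally to $0$, such as a nonzero periodic solution. Indeed, the set in (C) is then empty for small $\delta$, by compactness and analyticity. Condition (C) is automatic for $n\le4$. Unlike the volume condition in [RT], it restricts only the region where $w$ is small, and not the nodal domains.

**Corollary 2.** *If a solution $w$ satisfies one of (A)–(D), then $\pm w$ are the only solutions with zero set $\{w=0\}$.*

We reduce (A) to (B) by the following result, which needs no stability or a priori energy bound.

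**Theorem 3.** *If a nonconstant solution $w$ satisfies (A), then $E_w(B_R)=R^{\,n-1+o(1)}$.*

I do not prove that (1.1) alone implies $u\le v$ when $n\ge5$. Proposition 5.1 gives conditions that any counterexample must satisfy.

## 2. Tools

Constants $C,c>0$ depend only on $n$ in Section 4. Elsewhere they may depend on the solutions and on fixed parameters, but never on $R$.

**Modica's inequality and monotonicity formula** [M1, M2]. Every solution satisfies $|\nabla w|^2\le2W(w)$. Hence $|\nabla w|\le1$ and $|\nabla w|^2\le e_w\le 2W(w)$. The tensor $T=e_wI-\nabla w\otimes\nabla w$ is divergence free. The function $\Lambda(r)=r^{1-n}E_w(B_r)$ satisfies
$$\Lambda'(r)=r^{-n}\int_{B_r}\big(e_w-|\nabla w|^2\big)+r^{1-n}\int_{\partial B_r}(\partial_rw)^2\ \ge0, \tag{2.1}$$
and the same holds about any centre.

**The Du–Zhang estimate** [DZ, Corollary 1.7 with $\alpha=n$]. Let $\mathcal X$ be a union of lattice unit cubes in the ball $B_R\subset\mathbb R^{n+1}$, where $R\ge1$. Suppose that every ball of radius $r\ge1$ contains at most $\gamma r^n$ of these cubes. If $g\in L^2(\mathbb R^n)$ has Fourier support in $B_1$, then for every $\varepsilon>0$,
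$$\|e^{it\Delta}g\|_{L^2(\mathcal X)}\le C_\varepsilon\,\gamma^{\frac1{n+1}}R^{\frac n{2(n+1)}+\varepsilon}\|g\|_2. \tag{2.2}$$

**The De Philippis–Rindler theorem** [DR, Theorem 1.1 and Corollary 1.13]. Let $P$ be a finite $\mathbb R^{d\times d}$-valued measure on $\mathbb R^d$ whose row-wise divergence is a measure. Then $\det(dP/d|P|)=0$ almost everywhere with respect to the singular part of $|P|$.

**Interior estimates** [GT]. If $|\Delta h|\le2|h|$ and $0<r\le1$, then
$$\sup_{B_{r/2}(x)}\big(|h|+r|\nabla h|\big)\le Cr^{-n}\int_{B_r(x)}|h|. \tag{2.3}$$

**A test function.** Fix $L=2(n+4)$ and $\varphi(x)=(L^2-|x|^2)_+^3\in C^2_c(\mathbb R^n)$. With $s=(L^2-|x|^2)_+$,
$$\Delta\varphi+\tfrac18\varphi=s\big(\tfrac18s^2-6(n+4)s+24L^2\big)\ge0, \tag{2.4}$$
because the quadratic has negative discriminant.

**Notation.** In Sections 3–6, $u$ and $v$ satisfy (1.1). Put
$$\zeta=u-v,\qquad z=\zeta_+,\qquad \rho=\max(|u|,|v|),$$
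$$m(x)=\sup_{B_L(x)}\rho,\qquad N(R)=\int_{B_R}z^2 .$$
The function $m$ is $1$-Lipschitz, and
$$\Delta\zeta+\zeta=V\zeta,\qquad V=u^2+uv+v^2,\qquad 0\le V\le3\rho^2 . \tag{2.5}$$
In particular, each of $h=u,v,\zeta$ satisfies $|\Delta h|\le2|h|$.

To prove Theorem 1 it suffices to show that $z\equiv0$. The dichotomy then follows from the strong maximum principle applied to (2.5).

## 3. An integral inequality

This is the only section that uses (1.1) directly. It combines Picone's identity, as in [BO], with the Liouville argument of [BCN, AC].

**Lemma 3.1.** *We have $z\le\rho$, and for all $\eta\in C_c^\infty(\mathbb R^n)$,*
$$\int\rho^2z^2\eta^2\le\int z^2|\nabla\eta|^2. \tag{3.1}$$
*If $z\not\equiv0$, then $N(R)/R^2\to\infty$ as $R\to\infty$.*

*Proof.* By (1.1), $u\le0$ on the open set $\{v<0\}$. A zero of $u$ in that set would force $u\equiv0$, by the strong maximum principle and analyticity. Thus $\{v<0\}\subset\{u<0\}$. Together with (1.1), this gives $uv>0$ on $Z=\{u>v\}$.

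On $Z$, let $b=\min(|u|,|v|)$. On each component of $Z$, the pair $(\rho,b)$ equals $(u,v)$ or $(-v,-u)$. Hence $b$ is a positive solution in $Z$, and there
$$z=\rho-b,\qquad V-b^2=\rho^2+\rho b\ge\rho^2 .$$
Put $Y=b\nabla(z/b)$ in $Z$ and $Y=0$ elsewhere.

For Lipschitz $\psi$ with compact support in $Z$, the equation for $b$ gives
$$\int_Z b^2|\nabla(\psi/b)|^2=\int_Z|\nabla\psi|^2-(1-b^2)\psi^2 .$$
Take $\psi=\eta(z-t)_+$ and let $t\downarrow0$. These functions converge to $\eta z$ in $H^1$, so Fatou's lemma gives
$$\int|\eta Y+z\nabla\eta|^2\le\int_Z|\nabla(\eta z)|^2-(1-b^2)\eta^2z^2 .$$
Testing (2.5) with $\eta^2z$ gives $\int|\nabla(\eta z)|^2=\int z^2|\nabla\eta|^2+\int(1-V)\eta^2z^2$. Therefore
$$\int|\eta Y+z\nabla\eta|^2+\int\rho^2z^2\eta^2\le\int z^2|\nabla\eta|^2 .$$
This proves (3.1) and shows that $Y\in L^2_{\rm loc}$.

Let $G=|Y|^2+\rho^2z^2$. Expanding the square gives $\int\eta^2G\le2\int|\eta|\,z\,|Y||\nabla\eta|$. Suppose $N(R)\le CR^2$ along a sequence $R\to\infty$. Take $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_{R/2}$ and $|\nabla\eta|\le C/R$. Then
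$$\int\eta^2G\le C\Big(\int_{B_R\setminus B_{R/2}}\eta^2G\Big)^{1/2}.$$
This gives first $\int G<\infty$, and then $\int G=0$. Hence $z\equiv0$. ∎

## 4. Pointwise estimates

Inequality (3.1) controls only the product $\rho z$. We need to control the product of the local sizes of $\rho$ and $\zeta$, including where $\zeta<0$. The difficulty is that we have no uniform bound on vanishing orders. We show that this costs only a factor $R^{o(1)}$.

**Lemma 4.1.** *If $m(y)\le\frac12$, then*
$$\sup_{B_1(y)}\big(|\zeta|+|\nabla\zeta|\big)\le C\int_{B_L(y)}z .$$

*Proof.* Take $y=0$. Since $V\le\frac34$ in $B_L$, (2.4) shows that $g=\Delta\varphi+(1-V)\varphi$ satisfies $\varphi/8\le g\le C\mathbf 1_{B_L}$. By (2.5), $\int\zeta g=0$, so $\int|\zeta|g=2\int zg$. Thus $\int_{B_2}|\zeta|\le C\int_{B_L}z$, and (2.3) finishes the proof. ∎

Next is the classical three-ball inequality. We include the Carleman proof because the dependence on the radii matters.

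**Lemma 4.2.** *There is $C_0=C_0(n)\ge8$ with the following property. Let $h$ be one of $u,v,\zeta,\rho$, let $p\in\mathbb R^n$, and put $M(t)=\sup_{B_t(p)}|h|$. If $0<r\le1\le s\le K$, and $\tau\in\mathbb N+\frac12$ satisfies $\tau\ge2K^2$, then*
$$M(s)\le(C_0s/r)^\tau M(r)+(C_0s/K)^\tau M(K).$$

*Proof.* The case $h=\rho$ follows from the cases $h=u$ and $h=v$. So assume that $h$ is smooth with $|\Delta h|\le2|h|$, and take $p=0$. We may assume $K>8s$, since otherwise the claim is trivial.

Let $\|\cdot\|_*$ be the norm of $L^2(|x|^{-n}dx)$, and put $t=\log|x|$. On spherical harmonics of degree $j$,
$$|x|^2\Delta=(\partial_t-j)(\partial_t+j+n-2).$$
After conjugation by $|x|^\tau$, its symbol is $(i\xi+\tau-j)(i\xi+\tau+j+n-2)$, whose modulus is at least $\tau/2$. Plancherel's theorem gives
$$\tfrac\tau2\,\big\||x|^{-\tau}g\big\|_*\le\big\||x|^{2-\tau}\Delta g\big\|_*\qquad\text{for } g\in C_c^\infty(\mathbb R^n\setminus\{0\}).$$

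Take $g=\psi h$, where $\psi$ is a standard cutoff equal to $1$ on $\{r/2\le|x|\le K/4\}$ and supported in $\{r/4\le|x|\le K/2\}$. Since $|x|^2|\psi\Delta h|\le\frac12K^2|g|\le\frac\tau4|g|$, this term is absorbed on the left. By (2.3), the quantity $|x|^2|2\nabla\psi\cdot\nabla h+h\Delta\psi|$ is at most $CM(r)$ on the inner shell and at most $CKM(K)$ on the outer shell. As $K\le\tau$,
$$\big\||x|^{-\tau}\psi h\big\|_*\le C(4/r)^\tau M(r)+C(4/K)^\tau M(K).$$
Since $\psi=1$ on $B_{2s}\setminus B_{r}$, another use of (2.3) gives
$$M(s)\le C\|h\|_{L^2(B_{2s})}\le Cs^{n/2}\big[(8s/r)^\tau M(r)+(8s/K)^\tau M(K)\big].$$
Finally $Cs^{n/2}\le C\tau^{n/2}\le C_1^\tau$ for some $C_1=C_1(n)$. ∎

**Proposition 4.3.** *Let $\delta>0$. There is a function $\varepsilon(R)\to0$, depending only on $n$ and $\delta$, such that*
$$F_R(x):=R^{\varepsilon(R)}\|\rho z\|_{L^2(B_{\log R}(x))}+R^{-n}$$
*satisfies the following for all $R\ge R_0(n,\delta)$ and all $x\in\mathbb R^n$.*

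1. *If $m(x)\ge\delta$, then $z(x)\le F_R(x)$.*
2. *If $m(x)\le\frac12$, then $m(x)\sup_{B_1(x)}|\zeta|\le F_R(x)$.*

*Proof.* All $o(1)$ terms below depend only on $R$, $n$ and $\delta$. Set
$$\lambda=\log R,\qquad Q=\exp\big(\lambda/(\log\lambda)^2\big),$$
$$s_0=2L+1,\qquad K_0=3C_0s_0,\qquad K_1=K_0+L+1 .$$
Call a point $y$ *good* if $\sup_{B_{K_1}(y)}\rho\le Q\,m(y)$.

**Step 1.** *If $y$ is good and $\sup_{B_L(y)}z\ge R^{-2n}$, then*
$$m(y)\sup_{B_L(y)}z\le R^{o(1)}\|\rho z\|_{L^2(B_{L+1}(y))}. \tag{4.1}$$

Let $r=1/(4n\lambda)$, and start at a maximum point of $z$ in $\overline B_L(y)$. Whenever $z$ exceeds twice its current value at some point within distance $r$, move to such a point. Since $z\le2$, there are at most $1+2n\lambda/\log2\le3n\lambda$ moves. We end at a point $p$ with
$$|p-y|\le L+\tfrac34,\qquad z(p)\ge\sup_{B_L(y)}z,\qquad \zeta\le2z(p)\ \text{ in }B_r(p).$$

The function $h=2z(p)-\zeta$ is nonnegative in $B_r(p)$. It satisfies $h(p)=z(p)$ and $\Delta h+(1-V)h=2(1-V)z(p)$. The inhomogeneous Harnack inequality [GT, Theorems 8.17 and 8.18] gives $|\zeta|\le Cz(p)$ in $B_{r/2}(p)$. The gradient bound in (2.3) then gives, for some $c\in(0,\frac14)$,
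$$z\ge z(p)/2\quad\text{in }B_{cr}(p). \tag{4.2}$$

Apply Lemma 4.2 to $\rho$ at $p$ with radii $cr/2$, $s_0$, $K_0$. Let $\tau$ be the least element of $\mathbb N+\frac12$ with $\tau\ge\log(2Q)$. We have $B_L(y)\subset B_{s_0}(p)$ and $B_{K_0}(p)\subset B_{K_1}(y)$, so
$$m(y)\le(C\lambda)^\tau\sup_{B_{cr/2}(p)}\rho+3^{-\tau}Q\,m(y).$$
The last term is at most $m(y)/2$. Also $(C\lambda)^\tau=\exp(O(\lambda/\log\lambda))=R^{o(1)}$. Applying (2.3) to $u$ and $v$, we get $m(y)\le R^{o(1)}\|\rho\|_{L^2(B_{cr}(p))}$. Multiplying by $z(p)$ and using (4.2) proves (4.1).

**Step 2: proof of (1).** If $m(x)\ge\delta$, then $x$ is good once $Q\ge1/\delta$. Either $z(x)<R^{-2n}$, or (4.1) applies with $y=x$.

**Step 3: proof of (2).** We may assume $m(x)\sup_{B_1(x)}|\zeta|>R^{-n}$. Then
$$m(x)\ge\tfrac12R^{-n},\qquad\sup_{B_1(x)}|\zeta|\ge R^{-n}. \tag{4.3}$$

We first find a good point near $x$. Start with $y=x$. If $y$ is not good, there is $y'\in B_{K_1}(y)$ with $m(y')\ge\rho(y')>Qm(y)$. By continuity, the segment $[y,y']$ contains a point where $m$ equals $\min(Qm(y),\frac12)$. Move there and repeat.

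Every point with $m=\frac12$ is good. By (4.3), the process therefore stops after at most $1+n(\log\lambda)^2$ moves. It ends at a good point $y$ with
$$m(x)\le m(y)\le\tfrac12,\qquad s:=|x-y|+1\le C(\log\lambda)^2 .$$

Apply Lemma 4.2 to $\zeta$ at $y$ with radii $1$, $s$, $K=\lambda^{1/3}$, and with $\tau=6n\lambda/\log\lambda+O(1)$. These choices are admissible for large $R$, and
$$(C_0s)^\tau=R^{o(1)},\qquad(C_0s/K)^\tau=R^{-2n+o(1)} .$$
Hence $\sup_{B_1(x)}|\zeta|\le R^{o(1)}\sup_{B_1(y)}|\zeta|+R^{-2n+o(1)}$. By (4.3), the last term can be absorbed on the left. Lemma 4.1 now gives
$$\sup_{B_1(x)}|\zeta|\le R^{o(1)}\sup_{B_L(y)}z .$$
In particular $\sup_{B_L(y)}z\ge R^{-2n}$, so (4.1) applies at $y$. Since $m(x)\le m(y)$ and $B_{L+1}(y)\subset B_\lambda(x)$, this proves (2). ∎

## 5. Consequences of a failure of ordering

Assume $z\not\equiv0$, so that $c\le N(R)\le CR^n$ for large $R$. Call a sequence $R_j\to\infty$ *doubling* if $N(4R_j)/N(R_j)$ is bounded. Such sequences are plentiful:

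$(*)$ *If $0<\beta<1$ and $S_j\to\infty$, there is a doubling sequence with $R_j\in[S_j^\beta,S_j]$ for all large $j$.*

Indeed, suppose $N(4R)>4^{(n+1)/(1-\beta)}N(R)$ for every $R\in[S^\beta,S]$. Iterating gives $N(4S)\ge S^{n+1}N(S^\beta)$, which is impossible for large $S$.

**Proposition 5.1.** *Suppose that (1.1) holds and $u>v$ somewhere. Let $R\to\infty$ along a doubling sequence.*

1. *For every $\delta>0$, $\ R^{-4}\,|B_R\cap\{m\le\delta\}|\to\infty$.*
2. *For large $R$ there is a nonzero $f_R\in C_c^\infty(\mathbb R^n)$, supported in $B_{2R}\cap\{m\le\frac12\}$, with*
$$\|(\Delta+1)f_R\|_2\le R^{-1+o(1)}\|f_R\|_2 .$$

*Proof.* By (3.1) and doubling,
$$\int_{B_{3R}}\rho^2z^2\le CR^{-2}N(R). \tag{5.1}$$
Fix $\delta$ and take $F_R$ from Proposition 4.3. Fubini's theorem, (5.1), $N(R)\ge c$ and $n\ge2$ give
$$\int_{B_{2R}}F_R^2\le R^{o(1)}(\log R)^n\int_{B_{3R}}\rho^2z^2+CR^{-n}\le R^{-2+o(1)}N(R). \tag{5.2}$$
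By Proposition 4.3(1), it follows that for large $R$
$$\int_{B_R\cap\{m\le\delta\}}z^2\ge\tfrac12N(R). \tag{5.3}$$

(1) Use Cauchy–Schwarz in (5.3), followed by $z^4\le\rho^2z^2$ and (5.1):
$$\tfrac14N(R)^2\le|B_R\cap\{m\le\delta\}|\cdot CR^{-2}N(R).$$
So the volume is at least $cR^2N(R)$, and Lemma 3.1 gives the claim.

(2) Take $\delta=\frac14$. Let $\chi$ be a mollification at scale $\frac1{16}$ of the indicator function of $\{m\le\frac38\}$. Since $m$ is $1$-Lipschitz, $\chi=1$ near $\{m\le\frac14\}$ and $\operatorname{supp}\chi\subset\{m\le\frac12\}$. Consequently
$$\chi V+|\nabla\chi|+|\Delta\chi|\le Cm\,\mathbf 1_{\{m\le1/2\}} .$$
By (2.5), (2.3) and Proposition 4.3(2),
$$|(\Delta+1)(\chi\zeta)|=|\chi V\zeta+2\nabla\chi\cdot\nabla\zeta+\zeta\Delta\chi|\le CF_R .$$

Choose $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|+|\Delta\eta|\le C/R$. Put $f_R=\eta\chi\zeta$. Lemma 4.1 bounds the terms in which a derivative falls on $\eta$, so
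$$|(\Delta+1)f_R(x)|\le CF_R(x)+CR^{-1}\|z\|_{L^2(B_L(x))}\qquad\text{for }x\in B_{2R}.$$
By (5.2) and doubling, $\|(\Delta+1)f_R\|_2^2\le R^{-2+o(1)}N(R)$. By (5.3), $\|f_R\|_2^2\ge N(R)/2$. ∎

**Proof of Theorem 1 under (C) or (D).** Suppose $z\not\equiv0$. If $m(x)\le\delta$, then $\sup_{B_1(x)}|w|\le\delta$. So Proposition 5.1(1) contradicts (C).

If $m(x)\le\frac12$, then $1-3w^2\ge\frac14$ in $B_L(x)$. By (2.4), $\int|\nabla\varphi|^2\le\frac18\int\varphi^2$. Hence the second variation at $w$ is negative on $\varphi(\cdot-x)$.

A maximal $2L$-separated subset of $B_R\cap\{m\le\frac12\}$ has at least $c\,|B_R\cap\{m\le\frac12\}|$ points. The corresponding translates of $\varphi$ have essentially disjoint supports. So the index of $w$ in $B_{R+L}$ is at least this number, and Proposition 5.1(1) contradicts (D). ∎

## 6. The energy condition

**Lemma 6.1.** *Let $R,\gamma\ge1$, let $X\subset B_{2R}$ be measurable, and let $X^+=\bigcup_{x\in X}B_1(x)$. Suppose that*
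$$|X^+\cap B_r(y)|\le\gamma r^{n-1}\qquad\text{for all }y\in\mathbb R^n,\ r\ge1. \tag{6.1}$$
*Then for all $f\in C_c^\infty(\mathbb R^n)$ and $\varepsilon>0$,*
$$\|f\|_{L^2(X)}\le C_\varepsilon R^\varepsilon\Big(\frac{\gamma^2}R\Big)^{\frac1{2(n+1)}}\big(\|f\|_2+R\|(\Delta+1)f\|_2\big).$$

*Proof.* Consider the lattice unit cubes of $\mathbb R^{n+1}$ that meet $\{(2x,4t):x\in X,\ 0\le t\le R\}$. They lie in $B_{CR}$. By (6.1), a ball of radius $r\ge1$ contains at most $C\gamma r^{n}$ of them. After parabolic rescaling by the factor $2$, (2.2) gives
$$\|e^{it\Delta}g\|_{L^2(X\times[0,R])}\le C_\varepsilon\gamma^{\frac1{n+1}}R^{\frac n{2(n+1)}+\varepsilon}\|g\|_2\qquad\text{if }\operatorname{supp}\hat g\subset B_2. \tag{6.2}$$

Write $H=\Delta+1$ and $f=f_0+f_1$, where $\hat f_0=\hat f\,\mathbf 1_{\{|\xi|\le3/2\}}$. Plancherel's theorem gives $\|f_1\|_2\le\|Hf\|_2$, which is within the claimed bound.

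For $f_0$ we use Duhamel's formula,
$$f_0=e^{itH}f_0-i\int_0^te^{i(t-s)H}Hf_0\,ds .$$
For $0\le t\le R$ it gives the pointwise bound
$$|f_0|\le|e^{it\Delta}f_0|+\int_0^R\big|e^{it\Delta}\big(e^{-is\Delta}Hf_0\big)\big|\,ds .$$
Take norms in $L^2(X\times[0,R])$. Minkowski's inequality and (6.2) yield
$$R^{1/2}\|f_0\|_{L^2(X)}\le C_\varepsilon\gamma^{\frac1{n+1}}R^{\frac n{2(n+1)}+\varepsilon}\big(\|f\|_2+R\|Hf\|_2\big).$$
Dividing by $R^{1/2}$ finishes the proof. ∎

**Proof of Theorem 1 under (B).** Suppose $z\not\equiv0$. By (B), there are $\theta\in(0,\frac12)$ and $S_j\to\infty$ with $\Lambda(5S_j)\le S_j^\theta$. Fix $\beta\in(2\theta,1)$, and let $R=R_j\in[S_j^\beta,S_j]$ be the doubling sequence from $(*)$. By monotonicity,
$$\Lambda(5R)\le R^{\theta'},\qquad\text{where }\theta'=\theta/\beta<\tfrac12 .$$

Let $X=B_{2R}\cap\{m\le\frac12\}$. Then $X^+\subset B_{3R}$. On $X^+$ we have $|w|\le\frac12$, and so $e_w\ge\frac9{64}$.

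Suppose $1\le r\le R$ and $B_r(y)$ meets $X^+$. Then $B_R(y)\subset B_{5R}$, and monotonicity about $y$ gives
$$|X^+\cap B_r(y)|\le CE_w(B_r(y))\le C(r/R)^{n-1}E_w(B_R(y))\le C\Lambda(5R)\,r^{n-1}.$$
For $r\ge R$, the same final bound follows from $|X^+|\le CE_w(B_{3R})$. Thus (6.1) holds with $\gamma=CR^{\theta'}$.

Apply Lemma 6.1 to the function $f_R$ of Proposition 5.1(2), which is supported in $X$:
$$\|f_R\|_2\le R^{\,\varepsilon-\frac{1-2\theta'}{2(n+1)}+o(1)}\|f_R\|_2 .$$
For small $\varepsilon$ and large $R$, this contradicts $f_R\ne0$. ∎

## 7. Nodal sets asymptotic to a null cone

We first recall the standard exponential decay away from the nodal set.

**Lemma 7.1.** *If a solution $w$ has no zero in $B_d(x)$, then $e_w(x)\le C\exp(-cd)$.*

*Proof.* We may assume $d>L$ and $w>0$ in $B_d(x)$. For $y\in B_{d-L}(x)$, put $\phi=\varphi(\cdot-y)/(2\varphi(0))$.

Suppose $t=\max_{\overline B_L(y)}\phi/w>1$. At a maximum point we have $w<\phi\le\frac12$, and $tw-\phi$ has a local minimum equal to zero. By (2.4), at that point
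$$0\le\Delta(tw-\phi)\le-(1-w^2)\phi+\tfrac18\phi<0,$$
which is absurd. Hence $w(y)\ge\phi(y)=\frac12$.

So $\Delta(1-w)=w(1+w)(1-w)\ge\frac14(1-w)$ in $B_{d-L}(x)$. Comparison with
$$y\mapsto\frac{\sum_i\cosh((y_i-x_i)/2)}{\cosh((d-L)/(2\sqrt n))}$$
gives $1-w(x)\le C\exp(-cd)$. Finally $e_w\le2W(w)\le2(1-w)^2$. ∎

**Proof of Theorem 3.** Define
$$k=e_w-|\nabla w|^2+(\partial_rw)^2 .$$
Modica's inequality gives $0\le k\le e_w$. Moreover,
$$\xi\cdot T(x)\xi\ge k(x)|\xi|^2\qquad\text{whenever }\xi\perp x. \tag{7.1}$$
Integrating (2.1) gives
$$0\le1-\frac{\Lambda(R/2)}{\Lambda(R)}\le\frac C{E_w(B_R)}\int_{B_R}k. \tag{7.2}$$

**Step 1.** *If $R_j\to\infty$ and $\Lambda(8R_j)/\Lambda(R_j)$ is bounded, then $\Lambda(R_j)/\Lambda(R_j/2)\to1$.*

It suffices to prove this along a subsequence of any given subsequence. For $q\in\{e_w,k,T\}$, consider the measures
$$\frac{R_j^n\,q(R_jx)}{E_w(B_{R_j})}\,dx\qquad\text{on }B_8 .$$
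Their masses are bounded. Along a subsequence they converge weakly-$*$ to measures $\mu$, $\kappa$, $\mathsf T$ respectively. We have $0\le\kappa\le\mu$, $|\mathsf T|\le C\mu$ and $\operatorname{div}\mathsf T=0$.

For $x$ in a compact subset of $B_8\setminus\mathcal C$, condition (A) gives $\operatorname{dist}(R_jx,\{w=0\})\ge cR_j$ for large $j$. By Lemma 7.1, $\mu$ is supported in $\mathcal C$.

We claim that $\kappa=0$ on $B_8\setminus\{0\}$. Since coordinates may be rotated, it suffices to work in $\{x_n>0\}$. Define
$$\pi(x)=(x_1,\dots,x_{n-1})/x_n,$$
and fix $0\le\psi\in C_c^\infty(B_8\cap\{x_n>0\})$. On $\mathbb R^{n-1}$, consider the push-forward measures
$$\nu=\pi_\#(\psi\kappa),\qquad P_{il}=\pi_\#\big(\psi\,\nabla\pi_i\cdot\mathsf T\,\nabla\pi_l\big),\qquad1\le i,l\le n-1 .$$
They are concentrated on $\{y:(y,1)\in\mathcal C\}$. This set is Lebesgue null because $\mathcal C$ is a null cone. So $P$ is a singular measure.

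For $h\in C_c^\infty(\mathbb R^{n-1})$, test $\operatorname{div}\mathsf T=0$ with the field $(h\circ\pi)\,\psi\nabla\pi_i$. This gives
$$\Big|\sum_l\int\partial_lh\,dP_{il}\Big|=\Big|\int(h\circ\pi)\,\nabla(\psi\nabla\pi_i):d\mathsf T\Big|\le C\|h\|_\infty .$$
So $\operatorname{div}P$ is a finite measure. By the De Philippis–Rindler theorem, $\det(dP/d|P|)=0$ holds $|P|$-almost everywhere.

On the other hand, for $a\in\mathbb R^{n-1}$ the vector $\nabla(a\cdot\pi)(x)$ is orthogonal to $x$, and has length at least $|a|/8$ on $\operatorname{supp}\psi$. Passing to the limit in (7.1) gives $a\cdot Pa\ge\frac1{64}|a|^2\nu$ as measures. Hence $\nu\ll|P|$ and
$$\frac{dP}{d|P|}\ge\frac1{64}\frac{d\nu}{d|P|}\,I\qquad|P|\text{-almost everywhere}.$$
Since the determinant vanishes, $\nu=0$. As $\psi$ was arbitrary, the claim follows.

For $0<r<1$, the claim gives $\int_{B_{R_j}\setminus B_{rR_j}}k=o(E_w(B_{R_j}))$. Monotonicity gives $\int_{B_{rR_j}}k\le r^{n-1}E_w(B_{R_j})$. Let $j\to\infty$ and then $r\to0$ in (7.2). This proves Step 1.

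**Step 2.** Put $g_i=\log_2\big(\Lambda(2^i)/\Lambda(2^{i-1})\big)\ge0$. Since $e_w$ is bounded, $\Lambda(R)\le CR$, so
$$g_1+\dots+g_i\le i+C. \tag{7.3}$$

Suppose that, for some $\delta\in(0,1)$, we have $g_i\ge\delta$ for infinitely many $i$. By Step 1, for every sufficiently large $i$ with $g_i\ge\delta$, one of $g_{i+1},g_{i+2},g_{i+3}$ is at least $4$. That term is again at least $\delta$, so the argument can be iterated. It gives
$$\limsup_{i\to\infty}\frac{g_1+\dots+g_i}{i}\ge\frac43,$$
contradicting (7.3). Hence $g_i\to0$, and by monotonicity $\Lambda(R)=R^{o(1)}$. ∎

**Proof of Theorem 1 under (A).** A constant solution satisfying (A) equals $\pm1$ and has zero energy. A nonconstant one has $E_w(B_R)=R^{n-1+o(1)}$ by Theorem 3. In both cases (B) holds, and Section 6 applies. ∎

## 8. Proof of Corollary 2

Let $\tilde w$ be a solution with the same zero set as $w$. We may assume that neither vanishes identically. The singular sets $\{w=|\nabla w|=0\}$ and $\{\tilde w=|\nabla\tilde w|=0\}$ are closed and have Hausdorff dimension at most $n-2$ [H]. So the complement $\Omega$ of their union is connected.

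Near a nodal point in $\Omega$, both functions vanish to first order on the same smooth hypersurface. Thus $\tilde w/w$ extends to a continuous nowhere vanishing function on $\Omega$, which must have constant sign.

After replacing $\tilde w$ by $-\tilde w$ if necessary, we have $\{w>0\}=\{\tilde w>0\}$. Theorem 1, applied to $(w,\tilde w)$ and to $(\tilde w,w)$, gives $w\equiv\tilde w$. ∎

## References

[AC] L. Ambrosio, X. Cabré, *Entire solutions of semilinear elliptic equations in $\mathbb R^3$ and a conjecture of De Giorgi*, J. Amer. Math. Soc. 13 (2000).

[BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa 25 (1997).

[BG] H. Berestycki, C. Graham, *The steady states of strong-KPP reactions in general domains*, arXiv:2212.06611.

[BO] H. Brezis, L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. 10 (1986).

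[C] X. Cabré, *Uniqueness and stability of saddle-shaped solutions to the Allen–Cahn equation*, J. Math. Pures Appl. 98 (2012).

[DR] G. De Philippis, F. Rindler, *On the structure of $\mathscr A$-free measures and applications*, Ann. of Math. 184 (2016).

[DZ] X. Du, R. Zhang, *Sharp $L^2$ estimates of the Schrödinger maximal function in higher dimensions*, Ann. of Math. 189 (2019).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[H] Q. Han, *Singular sets of solutions to elliptic equations*, Indiana Univ. Math. J. 43 (1994).

[LL] S. Lee, T. Lee, *Nodal set comparison for Allen–Cahn solutions with conical asymptotics*, arXiv:2601.05015.

[M1] L. Modica, *A gradient bound and a Liouville theorem for nonlinear Poisson equations*, Comm. Pure Appl. Math. 38 (1985).

[M2] L. Modica, *Monotonicity of the energy for entire solutions of semilinear elliptic equations*, in *Partial Differential Equations and the Calculus of Variations*, Vol. II, Birkhäuser, 1989.

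[RT] L. Rossi, O. Tough, *Sharp dimension threshold for unique FKPP steady states and BBM recurrence*, arXiv:2610.17121.
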